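\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Hb}{\overline{H}}

\begin{document}

\title[A short proof of the rate of convergence]{Homogenization with a $u/\epsilon$-periodic Hamiltonian:\\ a short proof of the rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Y. Achdou and S. Patrizi on the rate of homogenization of Hamilton-Jacobi equations which are periodic in $t/\ep$, $x/\ep$ and $u^\ep/\ep$. We first show that a solution with affine initial datum stays within $O(\ep)$ of a moving plane. The rate $\ep^{1/3}$ for Lipschitz data then follows from the finite speed of propagation, by an induction on time steps. No level set equation, approximate corrector or perturbed test function is needed for the estimate. The proof also replaces the factor $e^T$ of the original bound by $1+T^{2/3}$ and removes one of the assumptions.
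\end{abstract}

\maketitle

\section{Introduction}
This note concerns the behavior for small $\ep$ of the viscosity solution of
\begin{equation}\label{uep}
\left\{\begin{array}{ll}
u^\ep_t+H\left(\frac{t}{\ep},\frac{x}{\ep},\frac{u^\ep}{\ep},Du^\ep\right)=0, & (t,x)\in(0,+\infty)\times\R^N,\\
u^\ep(0,x)=u_0(x), & x\in\R^N,
\end{array}\right.
\end{equation}
where the Hamiltonian $H(t,x,u,p)$, which need not be convex in $p$, satisfies:
\begin{enumerate}
\item[(H1)] Periodicity: $H$ has period $1$ in each of the variables $t,x_1,\dots,x_N,u$;
\item[(H2)] Regularity: $H$ is locally Lipschitz and, for some $C_1>0$,
$$|D_{(t,x)}H|\le C_1(1+|p|),\qquad |D_uH|\le C_1,\qquad |D_pH|\le C_1\quad\text{a.e.};$$
\item[(H3)] Coercivity: $\inf_{t,x,u}H(t,x,u,p)\to+\infty$ as $|p|\to+\infty$.
\end{enumerate}

Such equations arise in the modeling of dislocations \cite{im,imr}. For $H$ independent of $t$, Imbert and Monneau \cite{im} showed that $u^\ep$ tends to the solution of
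\begin{equation}\label{u0}
\left\{\begin{array}{ll}
u^0_t+\Hb(Du^0)=0, & (t,x)\in(0,+\infty)\times\R^N,\\
u^0(0,x)=u_0(x), & x\in\R^N.
\end{array}\right.
\end{equation}
Their effective Hamiltonian $\Hb(p)$ is the value of $\lam$ which makes the solution of
\begin{equation}\label{cellim}
v_t+H(x,p\cdot x-\lam t+v,p+Dv)=\lam,\qquad v(0,\cdot)=0,
\end{equation}
bounded on $[0,+\infty)\times\R^N$. Barles \cite{b} treated time dependent Hamiltonians under the further condition
\begin{enumerate}
\item[(H4)] $D_pH\cdot p-H$ is essentially bounded.
\end{enumerate}
In this case $F(t,x,y,p_x,p_y):=|p_y|H(t,x,y,p_x/|p_y|)$ extends continuously to $p_y=0$, and $\Hb(p)$ is defined as the value of $\lam$ for which
\begin{equation}\label{cellb}
V_t+F(t,x,y,p+D_xV,-1+D_yV)=\lam\quad\text{in }\R\times\R^{N+1}
\end{equation}
has a bounded subsolution and a bounded supersolution. The convergence was made quantitative by the following result.

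\begin{thm}[Achdou-Patrizi, {\cite[Theorem 2.1]{ap}}]\label{apthm}
Under (H1)-(H4), to each $u_0\in W^{1,\infty}(\R^N)$ corresponds a constant $C$ such that
$$\sup_{[0,T]\times\R^N}|u^\ep-u^0|\le Ce^T\ep^{1/3}\quad\text{for all }T>0,\ \ep\in(0,1).$$
For affine $u_0$, one has $|u^\ep-u^0|\le C\ep$ on all of $[0,+\infty)\times\R^N$.
\end{thm}

The exponent $1/3$ goes back to Capuzzo Dolcetta and Ishii \cite{ci}, who considered equations without the variable $u^\ep/\ep$. To apply their method, the proof in \cite{ap} lifts \eqref{uep} to a level set equation in $\R^{N+1}$ and replaces its solution by a discontinuous staircase function. It takes from \cite{b} a bound on the oscillation of the solutions of discounted cell problems. It then perturbs a doubling of variables by these solutions, and a second multiplication of variables deals with their lack of smoothness. We know of no other proof under these assumptions.

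For time independent Hamiltonians which are convex and superlinear in $p$, Mitake, Ni and Tran \cite{mnt} obtained the rate $O(\ep)$ from a variational formula. Without convexity this rate can fail even when $H=H(x,p)$, as Cooperman \cite{c} showed; see also the introduction of \cite{lwz} for an account of recent lower bounds of order $\ep^{1/3}$ in dimension $N\ge3$.

We prove Theorem \ref{apthm} directly on \eqref{uep}, in three steps:
\begin{itemize}
\item for $\ep=1$, a solution which starts from a plane remains at a bounded distance from a moving plane (Lemma \ref{planelem});
\item by comparison with these solutions, $u^\ep$ and $u^0$ satisfy the same pair of inequalities over any time step, up to an error $O(\ep)$ (Lemma \ref{steplem});
\item an induction on the number of steps, which uses only Taylor's formula, gives the rate.
\end{itemize}
The slope of the plane is frozen during each step. We therefore never need to know how a corrector depends on $p$, which is the reason for the discounted problems in \cite{ci,ap}. We rely on the classical comparison and existence theorems, and on no result from homogenization theory.

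Several of the ideas have a history. Comparing a solution with its integer translates is a familiar device in this subject, see \cite{im,imr}. A one-sided bound on the time derivative is combined with coercivity in \cite{b}, there for periodic solutions. The speed of the plane is found as one finds Poincar\'e's rotation number. Time steps of intermediate length, each costing $O(\ep)$, were used by Ibrahim and Monneau \cite{ibm} for ordinary differential equations, and a stepwise comparison with half-spaces appears in the work of Fischer and Ingmanns \cite{fi} on random geometric motions. Our induction is a discrete time form of the doubling of variables, in the spirit of the error estimates of Crandall and Lions \cite{cl2} for monotone schemes.

Section \ref{rate} contains the statement and the proof of the estimate. In the Appendix we recall the proof of the comparison principle, and check that our effective Hamiltonian is the one given by \eqref{cellim} and \eqref{cellb}.

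\section{The rate of convergence as $\ep\to0$}\label{rate}
Throughout, solutions are continuous viscosity solutions, and subsolutions (supersolutions) are real valued and upper (lower) semicontinuous. For $p\in\R^N$, we denote by $w_p$ the solution of
\begin{equation}\label{wp}
w_t+H(t,x,w,Dw)=0\quad\text{in }(0,+\infty)\times\R^N,\qquad w(0,x)=p\cdot x.
\end{equation}

\subsection{The main result}
\begin{thm}\label{main}
Assume (H1)-(H3). Then the limit
\begin{equation}\label{defH}
\Hb(p):=-\lim_{t\to+\infty}\frac{w_p(t,0)}{t}
\end{equation}
exists and is a $C_1$-Lipschitz function of $p$. Let $u_0$ be $L$-Lipschitz, possibly unbounded, and let $u^\ep$, $u^0$ solve \eqref{uep}, \eqref{u0}. There is a constant $C$, depending only on $H$, $N$ and $L$, such that
\begin{equation}\label{main1}
|u^\ep(t,x)-u^0(t,x)|\le C\left(\ep+t^{2/3}\ep^{1/3}\right)\quad\text{for all }\ep>0,\ t\ge0,\ x\in\R^N.
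\end{equation}
When $u_0$ is affine, the right hand side can be replaced by $C\ep$.
\end{thm}

For $\ep<1$ and $t\le T$ we have $\ep+t^{2/3}\ep^{1/3}\le 2e^T\ep^{1/3}$. Under (H4), the function \eqref{defH} is the effective Hamiltonian used in \cite{b,ap}, by Lemma \ref{identlem}. Hence Theorem \ref{main} contains Theorem \ref{apthm}.

\subsection{Preliminary results}
We begin with the classical theory of the Cauchy problem, see \cite{cl1,i}; a proof of the form stated here is recalled in the Appendix.

\begin{prop}\label{comp}
Let $G(t,x,r,p)$ be bounded for $p=0$ and satisfy, for some $\Lambda\ge0$,
\begin{equation}\label{G}
|G(t,x,r,p)-G(s,y,r',q)|\le\Lambda(1+|p|)|(t,x)-(s,y)|+\Lambda|r-r'|+C_1|p-q|.
\end{equation}
\begin{itemize}
\item[(i)] Let $u,v:[t_0,+\infty)\times\R^N\to\R$ be a subsolution and a supersolution of $u_t+G(t,x,u,Du)=0$ for $t>t_0$, and let $h>0$. If $u(t_0,\cdot)\le v(t_0,\cdot)$ on the closed ball $\overline B(x_0,C_1h)$, then $u(t_0+h,x_0)\le v(t_0+h,x_0)$.
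\item[(ii)] This equation has exactly one solution for each Lipschitz initial datum.
\end{itemize}
\end{prop}

By (H1) and (H2), the proposition applies to \eqref{uep} with $\Lambda=C_1/\ep$. Note that the speed of propagation $C_1$ does not depend on $\ep$.

\begin{lem}\label{planelem}
The limit \eqref{defH} exists. For every $L\ge0$ there is $K=K(H,N,L)$ such that
\begin{equation}\label{plane}
|w_p(t,x)-p\cdot x+t\Hb(p)|\le K\quad\text{for all }|p|\le L,\ t\ge0,\ x\in\R^N.
\end{equation}
\end{lem}

\begin{proof}
By (H1)-(H3) we can choose $A>0$, and then $R>L$, such that
$$H\ge-A,\qquad H(\cdot,\cdot,\cdot,q)\le A\ \text{ if }|q|\le L,\qquad H(\cdot,\cdot,\cdot,q)>A+1\ \text{ if }|q|\ge R-L.$$
Fix $|p|\le L$, write $w=w_p$, and set
$$z(t,x)=w(t,x)-p\cdot x,\qquad M(t)=\sup_xz(t,x),\qquad m(t)=\inf_xz(t,x).$$
Comparison with $p\cdot x\pm At$ gives $|z(t,x)|\le At$. Moreover, for $t,s\ge0$ and $k\in\Z^N$,
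\begin{align}
z(t+s,x)&\le z(t,x)+As,\label{up}\\
m(t+s)&\ge m(t)-As,\label{down}\\
z(t,x+k)&\le z(t,x)+1.\label{shift}
\end{align}
Each of these follows from Proposition \ref{comp}(i). For \eqref{up}, take $G\equiv-A$, for which $w$ is a subsolution. For \eqref{down}, compare $w(t+s,x)$ with the subsolution $p\cdot x+m(t)-As$. For \eqref{shift}, compare $w(t,x+k)$ with $w(t,x)+\lceil p\cdot k\rceil$; both solve the equation in \eqref{wp} by (H1).

\medskip
{\bf Claim 1:} Let $\tau=1+R\sqrt N$ and $B=(2A+1)\tau$. Then $M(t)-m(t)\le B$ for all $t\ge0$.

\smallskip
Fix $t\ge0$ and $x_0\in\R^N$, and consider on $[0,\tau]\times\R^N$ the function
$$\Phi(s,x)=z(t+s,x)+(A+1)s-R|x-x_0|.$$
For $\eta>0$, the function $\Phi-\eta/(\tau-s)$ attains its maximum on $[0,\tau)\times\R^N$. At a maximum point with $s>0$ and $x\ne x_0$, the subsolution property of $w$ would give
$$H\left(t+s,x,w(t+s,x),p+R\frac{x-x_0}{|x-x_0|}\right)\le A+1,$$
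contrary to the choice of $R$. So the maximum is attained where $s=0$ or $x=x_0$. Using \eqref{up} in the second case and letting $\eta\to0$, we find
\begin{equation}\label{Phi}
\Phi\le\max\{M(t),\,z(t,x_0)+B\}\quad\text{on }[0,\tau]\times\R^N.
\end{equation}
Every point of $\R^N$ has an integer translate in $\overline B(x_0,\sqrt N)$, so \eqref{shift} yields
$$\sup_x\Phi(\tau,x)\ge M(t+\tau)-1+(A+1)\tau-R\sqrt N=M(t+\tau)+A\tau.$$
We insert this in \eqref{Phi} and take the infimum over $x_0$:
$$M(t+\tau)+A\tau\le\max\{M(t),\,m(t)+B\}.$$
Since $m(t+\tau)+A\tau\ge m(t)$ by \eqref{down}, it follows that
$$(M-m)(t+\tau)\le\max\{(M-m)(t),\,B\}.$$
As $M-m\le2A\tau\le B$ on $[0,\tau]$, Claim 1 is proved.

\medskip
{\bf Claim 2:} There is $\lam\in\R$ such that $|z(n,x)+\lam n|\le B+2$ for all $x$ and all integers $n\ge0$.

\smallskip
Let $a_n=\lceil M(n)\rceil$ and $b_n=\lfloor m(n)\rfloor$. By (H1) and comparison,
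$$w(t,x)+b_n\le w(t+n,x)\le w(t,x)+a_n,$$
so $(a_n)$ is subadditive and $(b_n)$ is superadditive. Hence $jb_n\le b_{jn}\le a_{jn}\le na_j$ for $j,n\ge1$, and we can pick a number $-\lam$ between $\sup_n b_n/n$ and $\inf_j a_j/j$. Then $-\lam n$ and $z(n,x)$ both lie in $[b_n,a_n]$, which has length at most $B+2$ by Claim 1. This proves Claim 2.

\medskip
Claim 2 and the bound $|z(n,x)|\le An$ imply $|\lam|\le A$. For $n\le t<n+1$, \eqref{up} and \eqref{down} give $m(n)-A\le z(t,x)\le M(n)+A$. Therefore $|z(t,x)+\lam t|\le K:=B+2+2A$ for all $t\ge0$, and the lemma holds with $\Hb(p)=\lam$.
\end{proof}

The next lemma contains all that we shall use about the two equations.

\begin{lem}\label{steplem}
The function $\Hb$ is $C_1$-Lipschitz. Let $L$ and $K$ be as in Lemma \ref{planelem} and set $K_1=2K+1$. For $\ep\ge0$, let $u^\ep$ solve \eqref{uep} if $\ep>0$ and \eqref{u0} if $\ep=0$, with any Lipschitz initial datum. Then, for all $|p|\le L$, $t\ge0$, $h>0$ and $x\in\R^N$,
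\begin{align}
u^\ep(t+h,x)+h\Hb(p)&\le\max_{|\xi|\le C_1h}\{u^\ep(t,x+\xi)-p\cdot\xi\}+K_1\ep,\label{stepup}\\
u^\ep(t+h,x)+h\Hb(p)&\ge\min_{|\xi|\le C_1h}\{u^\ep(t,x+\xi)-p\cdot\xi\}-K_1\ep.\label{stepdown}
\end{align}
\end{lem}

\begin{proof}
Suppose first that $\ep>0$. Call $a$ the maximum in \eqref{stepup} and let
$$\ell(s,y)=a+p\cdot(y-x)-(s-t)\Hb(p),$$
so that $u^\ep(t,\cdot)\le\ell(t,\cdot)$ on $\overline B(x,C_1h)$. By (H1), the function
$$W(s,y)=\ep w_p\left(\frac s\ep,\frac y\ep\right)+\ep\left\lceil\frac{\ell(0,0)}{\ep}+K\right\rceil$$
solves the equation in \eqref{uep}, and $\ell\le W\le\ell+K_1\ep$ everywhere by \eqref{plane}. Proposition \ref{comp}(i) now gives
$$u^\ep(t+h,x)\le W(t+h,x)\le a-h\Hb(p)+K_1\ep,$$
which is \eqref{stepup}. For \eqref{stepdown}, let $a$ be the minimum and use the integer $\lfloor\ell(0,0)/\ep-K\rfloor$ in the definition of $W$; then $\ell-K_1\ep\le W\le\ell$.

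Next, apply \eqref{stepup} to $w_q$, with $\ep=1$ and $(t,x)=(0,0)$:
$$w_q(h,0)+h\Hb(p)\le C_1h|p-q|+K_1.$$
Dividing by $h$ and letting $h\to+\infty$, we get $\Hb(p)-\Hb(q)\le C_1|p-q|$. Since $L$ is arbitrary, $\Hb$ is $C_1$-Lipschitz on $\R^N$.

Thus Proposition \ref{comp} applies to \eqref{u0} too. As $\ell$ is an exact solution of that equation, the first argument works for $\ep=0$ with $W=\ell$.
\end{proof}

\subsection{Proof of the main result}
The assertions on $\Hb$ have just been proved. If $u_0(x)=p\cdot x+c$, then $u^0(h,x)=u_0(x)-h\Hb(p)$, and Lemma \ref{steplem} with $t=0$ says exactly that $|u^\ep(h,x)-u^0(h,x)|\le K_1\ep$ for all $h>0$. This settles the affine case.

Now let $u_0$ be any $L$-Lipschitz function, and let $(u,v)$ be either of the pairs $(u^\ep,u^0)$, $(u^0,u^\ep)$. Given $h,\delta>0$, set
$$\psi(x)=L\sqrt{\delta^2+|x|^2},\qquad\gamma=K_1\ep+\frac{2LC_1^2h^2}{\delta}.$$
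We have $\psi(x)\ge L|x|$, $|D\psi|\le L$ and $D^2\psi\le(L/\delta)I$.

\medskip
{\bf Claim 3:} For every integer $n\ge0$,
$$u(nh,x)-v(nh,y)\le\psi(x-y)+n\gamma\quad\text{for all }x,y\in\R^N.$$

For $n=0$ this holds because $u_0$ is $L$-Lipschitz. Assume it for $n$, fix $x,y$, and take $p=D\psi(x-y)$. We apply \eqref{stepup} to $u$ at $x$ and \eqref{stepdown} to $v$ at $y$, with this same $p$, and subtract. The terms $h\Hb(p)$ cancel, and only $u^\ep$ contributes an error. So, for some $\xi,\zeta\in\overline B(0,C_1h)$,
\begin{align*}
u(nh+h,x)-v(nh+h,y)&\le u(nh,x+\xi)-v(nh,y+\zeta)-p\cdot(\xi-\zeta)+K_1\ep\\
&\le\psi(x-y+\xi-\zeta)-p\cdot(\xi-\zeta)+n\gamma+K_1\ep\\
&\le\psi(x-y)+\frac{L}{2\delta}|\xi-\zeta|^2+n\gamma+K_1\ep,
\end{align*}
by the induction hypothesis and Taylor's formula. Since $|\xi-\zeta|\le2C_1h$, Claim 3 follows.

\medskip
Given $t>0$ and $n\ge1$, we use Claim 3 for both pairs with $y=x$, $h=t/n$ and $\delta=C_1t/\sqrt n$:
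$$|u^\ep(t,x)-u^0(t,x)|\le L\delta+n\gamma=\frac{3LC_1t}{\sqrt n}+nK_1\ep.$$
The choice $n=\lceil(t/\ep)^{2/3}\rceil$ gives \eqref{main1} with $C=3LC_1+K_1$. This proves Theorem \ref{main}.\qed

\appendix
\section{}

\begin{proof}[Proof of Proposition \ref{comp}]
(i) We may take $(t_0,x_0)=(0,0)$. First, $d=u-v$ satisfies
\begin{equation}\label{diff}
d_t\le C_1|Dd|+\Lambda|d|\quad\text{for }t>0
\end{equation}
in the viscosity sense. Indeed, let $\phi$ be smooth and let $d-\phi$ have a strict local maximum at a point $X_0\in(0,+\infty)\times\R^N$. Let $(X_j,Y_j)$ maximize $u(X)-v(Y)-\phi(X)-\frac j2|X-Y|^2$ on a small compact neighborhood of $(X_0,X_0)$. By \cite[Lemma 3.1]{cil}, as $j\to+\infty$ we have $X_j,Y_j\to X_0$, $j|X_j-Y_j|^2\to0$ and $u(X_j)-v(Y_j)\to d(X_0)$. The two viscosity inequalities and \eqref{G} give
$$\phi_t(X_j)\le C_1|D\phi(X_j)|+\Lambda|u(X_j)-v(Y_j)|+\Lambda(1+j|X_j-Y_j|)|X_j-Y_j|,$$
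and \eqref{diff} follows in the limit.

Given $\eta>0$, by semicontinuity there is $\rho>0$ such that $d(0,\cdot)\le\eta$ on $\overline B(0,C_1h+2\rho)$. Set
$$g(t,x)=C_1(h-t)+2\rho-\sqrt{\rho^2+|x|^2},\qquad\chi=e^{(\Lambda+1)t}\left(1+\frac\rho g\right).$$
On the bounded set $\Omega=\{t\ge0,\ g>0\}$ we have $\chi\ge1$ and $\chi_t>C_1|D\chi|+\Lambda\chi$, and $\chi\to+\infty$ as $g\to0$. If $\mu=\sup_\Omega d/\chi$ were larger than $\eta$, it would be attained at an interior point. There $\mu\chi$ would touch $d$ from above, contradicting \eqref{diff}. Hence $d(h,0)\le\eta\chi(h,0)=2\eta e^{(\Lambda+1)h}$, and we let $\eta\to0$.

(ii) If $u_0$ is $L$-Lipschitz and $A$ bounds $|G|$ for $|p|\le L$, then $u_0-At$ is a subsolution and $u_0+At$ is a supersolution. Perron's method \cite{i} provides a function between them whose upper and lower semicontinuous envelopes are a subsolution and a supersolution. By (i) this function is continuous, and it is the only solution.
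\end{proof}

The last lemma only matches definitions; it is not used in the proof of Theorem \ref{main}.

\begin{lem}\label{identlem}
Assume (H1)-(H3) and let $\Hb$ be given by \eqref{defH}.
\begin{itemize}
\item[(i)] If $H$ is independent of $t$, the solution of \eqref{cellim} is bounded if and only if $\lam=\Hb(p)$.
\item[(ii)] If (H4) holds and \eqref{cellb} has a bounded subsolution and a bounded supersolution, then $\lam=\Hb(p)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The solution of \eqref{cellim} is $w_p-p\cdot x+\lam t$, so this follows from \eqref{plane}.

(ii) Let $V$ be a bounded subsolution of \eqref{cellb}. Then $Z=p\cdot x-y-\lam t+V$ is a subsolution of $Z_t+F(t,x,y,D_xZ,D_yZ)=0$. Since $F$ is positively homogeneous of degree one in the gradient, so are the increasing transforms $(1+e^{-j^2Z-j})^{-1}$ of $Z$. By stability \cite[Section 6]{cil}, so is their upper relaxed limit as $j\to+\infty$, which is $\mathbf 1_{\{Z\ge0\}}$.

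The function $\sigma(t,x)=\max\{y:Z(t,x,y)\ge0\}$ is upper semicontinuous and differs from $p\cdot x-\lam t$ by at most $\sup|V|$. If a smooth $\phi$ touches $\sigma$ from above at $(t,x)$, then $\mathbf 1_{\{Z\ge0\}}-(\phi-y)$ has a local maximum at $(t,x,\sigma(t,x))$. At that point,
$$\phi_t+H(t,x,\sigma,D\phi)=\phi_t+F(t,x,\sigma,D\phi,-1)\le0.$$
Thus $\sigma$ is a subsolution of the equation in \eqref{wp}, and $\sigma\le w_p+\lceil\sup|V|\rceil$ by comparison. Taking $x=0$, dividing by $t$ and letting $t\to+\infty$, we obtain $\Hb(p)\le\lam$.

If $V$ is a bounded supersolution, the same argument with $\mathbf 1_{\{Z>0\}}$ and $\sigma=\min\{y:Z\le0\}$ gives $\Hb(p)\ge\lam$.
\end{proof}

\end{document}
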